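\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{warning}{Warning}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Finite groups of diffeomorphisms of five-manifolds]{Finite groups of diffeomorphisms of simply connected five-manifolds}
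\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ghys conjectured that the diffeomorphism group of a compact manifold is Jordan. This is known to fail for $T^2\times S^2$. We prove the conjecture for all closed simply connected five-manifolds, and more generally for all closed orientable five-manifolds with $b_1\leq 1$. The bound on $b_1$ is optimal. The result follows from a criterion that holds in every dimension: if the diffeomorphism group of a compact connected manifold is not Jordan, then the Betti numbers satisfy $|\sum(-1)^jjb_j|\leq\frac12\sum b_j-2$. This also proves Ghys's conjecture for compact homogeneous spaces of corank one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A group is called \emph{Jordan} if there is a constant $J$ such that each of its finite subgroups has an abelian subgroup of index at most $J$. By a classical theorem of Jordan, $\mathrm{GL}_n(\mathbb{C})$ has this property. Ghys proposed a non-linear version, see \cite{Fis11}:
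\begin{conjecture}\label{conj}
Let $X$ be a compact connected smooth manifold. Then $\Diff(X)$ is Jordan.
\end{conjecture}
The conjecture holds for closed manifolds of dimension at most three \cite{Mun10}, \cite{Zim14}. Csik\'os, Pyber and Szab\'o \cite{CPS14}, building on work of Zarhin \cite{Zar14}, showed that it fails for $T^2\times S^2$. Further counterexamples, among them $T^2\times S^3$, were given by Mundet i Riera \cite{Mun17}. The problem is therefore to decide which manifolds satisfy the conjecture; see \cite{MS22} for dimension four and \cite{Mun24} for a survey. The counterexamples just mentioned fiber over a torus, which makes the simply connected case a natural one to consider. We settle it in dimension five.
\begin{theorem}\label{thm:five}
Let $X$ be a closed connected orientable smooth manifold of dimension $5$ with $b_1(X)\leq 1$. Then $\Diff(X)$ is Jordan. In particular, Conjecture \ref{conj} holds for all closed simply connected $5$-manifolds.
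\end{theorem}
The example $T^2\times S^3$ shows that the hypothesis on $b_1$ cannot be relaxed. The closest earlier result is the following one, which covers the closed simply connected manifolds of dimension at most four.
\begin{theorem}[\cite{Mun19}]\label{thm:mundet}
Let $X$ be a compact connected smooth manifold. If $\chi(X)\neq 0$, or if $X$ is an integral homology sphere, then $\Diff(X)$ is Jordan.
\end{theorem}
The Euler characteristic of a closed odd-dimensional manifold vanishes, so among the closed simply connected $5$-manifolds Theorem \ref{thm:mundet} applies only to $S^5$. To go further, we use the next term in the expansion of the Poincar\'e polynomial
\[
P_X(z):=\sum_j b_j(X)z^j
\]
at $z=-1$. Up to sign, $P_X'(-1)$ is the secondary Euler characteristic $\sum(-1)^jjb_j(X)$, see \cite{Ram16}. It is not additive over the strata of a group action. However, for the actions that we have to consider, the failure of additivity is controlled by the total Betti number. This gives a criterion in all dimensions, of which Theorem \ref{thm:precise} is a more detailed form.
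\begin{theorem}\label{thm:main}
Let $X$ be a compact connected smooth manifold, possibly with boundary. If $\Diff(X)$ is not Jordan, then $\chi(X)=0$ and
\begin{equation}\label{eq:main}
\Bigl|\sum_j(-1)^j\,j\,b_j(X)\Bigr|\;\leq\;\frac12\sum_j b_j(X)-2.
\end{equation}
\end{theorem}
\begin{corollary}\label{cor:main}
Let $X$ be a closed connected orientable smooth manifold of dimension $n$. Then $\Diff(X)$ is Jordan in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $n$ is odd and $b_j(X)=0$ for all odd $j<n/2$. This includes all $(2a-1)$-connected manifolds of dimension $4a+1$;
\item $n=7$, $b_1(X)=0$ and $b_3(X)\leq b_2(X)+3$;
\item $X=K/L$ for compact connected Lie groups $L\subset K$ whose ranks differ by at most one.
\end{enumerate}
\end{corollary}
Both applications are short computations with \eqref{eq:main}.
\begin{proof}[Proof of Theorem \ref{thm:five}]
By Poincar\'e duality, $P'_X(-1)=5-3b_1+b_2$ and $\frac12P_X(1)-2=b_1+b_2-1$. Hence \eqref{eq:main} forces $4b_1\geq 6$.
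\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (i), Poincar\'e duality gives
\[
P'_X(-1)=\sum_{j<n/2}(n-2j)b_j\geq\sum_{j<n/2}b_j=\tfrac12P_X(1),
\]
so \eqref{eq:main} fails. In case (ii), we have $P'_X(-1)=7+3b_2-b_3$ and $\frac12P_X(1)-2=b_2+b_3-1$, so \eqref{eq:main} forces $b_3\geq b_2+4$.

In case (iii), if the ranks agree, then $\chi(X)>0$. Otherwise choose maximal tori $T_L\subset T_K$. Then $E:=K/T_L$ is a principal circle bundle over the flag manifold $B:=K/T_K$, whose cohomology lies in even degrees. Let $\kappa(z)$ be the Poincar\'e polynomial of the annihilator of the Euler class in $H^*(B,\Q)$. The Gysin sequence gives $P_E=(1-z^2)P_B+z(1+z)\kappa$. Thus $P_E(-1)=0$ and
\[
P_E'(-1)=2P_B(1)-\kappa(1)\geq\kappa(1)=\tfrac12P_E(1).
\]
By the Leray--Hirsch theorem, $P_E=P_X\cdot P_{L/T_L}$, and $P_{L/T_L}$ is an even polynomial. Therefore $P'_X(-1)\geq\frac12P_X(1)$, and \eqref{eq:main} fails.
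\end{proof}
\begin{remark}
The constant $2$ in \eqref{eq:main} is optimal. Indeed, the actions of \cite{CPS14} come from unitary actions on line bundles $\mathcal L$ of even degree over $T^2$. They extend to the unit disc bundle of $\mathcal L\oplus\mathbb{R}$, which is diffeomorphic to $T^2\times D^3$, and for this manifold \eqref{eq:main} is an equality. Part (iii) of Corollary \ref{cor:main} is optimal as well, because $T^2\times S^2$ is homogeneous with rank difference two.
\end{remark}
\begin{warning}
If $X$ is closed, orientable and even-dimensional with $\chi(X)=0$, then $P'_X(-1)=0$ by Poincar\'e duality. For such $X$, the inequality \eqref{eq:main} only says that $\sum b_j\geq 4$. In particular, we do not decide Conjecture \ref{conj} for all simply connected manifolds of dimension six or more.
\end{warning}

\subsection{Outline of the argument for Theorem \ref{thm:main}}
Suppose first that a torus acts on $X$ and that all orbits have dimension at least two. Let $F$ be the fixed locus of a circle subgroup $S^1$. The quotient $(X\setminus F)/S^1$ carries a torus action without fixed points, so its Euler characteristic is zero. Together with the Gysin sequence, this gives
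\[
|P'_X(-1)-P'_F(-1)|\leq\tfrac12\bigl(P_X(1)-P_F(1)\bigr).
\]
Repeating the argument on $F$ until the fixed locus is empty, one arrives at \eqref{eq:main}.

If $\Diff(X)$ is not Jordan, we have only a sequence of finite groups at our disposal. In Section \ref{sec:groups} we arrange that these are $p$-groups of nilpotency class two, that their commutator subgroups have unbounded order, and that all their stabilizers are central. Every orbit then contains a free orbit of a product of two large cyclic groups. This replaces the condition on the dimension of the orbits.

It remains to make a large cyclic group behave like a circle. The analogy between the two is classical, see \cite{AP93} and \cite{Han09}. The difficulty is that a cyclic group has cohomology in odd degrees. In Section \ref{sec:prelim} we remove these classes by taking an ultraproduct over the sequence and using polynomial functions on the group as coefficients. Unipotent coefficients play a similar role in Beilinson's construction of nearby cycles \cite{Bei87}. The resulting cohomology theory has a Gysin sequence and is defined over a field of characteristic zero, so that only rational Betti numbers of $X$ appear. In Sections \ref{sec:fixed} and \ref{sec:main} we carry out the above argument in this theory.

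\subsection{Conventions and notation}
From now on, $X$ is a compact connected smooth manifold of dimension $n\geq 1$, possibly with boundary. We write $b_j(X)=\dim H^j(X,\Q)$. If $G$ acts on $X$, a \emph{stabilizer} is a subgroup of the form $G_x$ with $x\in X$, and $X^H$ is the fixed locus of $H\subset G$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. A finite subgroup of $\Diff(X)$ preserves a triangulation of $X$ by \cite{Ill78}. After barycentric subdivision, an element that preserves a simplex fixes it pointwise. We include this property in the term \emph{equivariant triangulation}. Fixed loci are then subcomplexes, and the simplicial cochain groups are permutation modules.

\section{Preliminaries}\label{sec:prelim}
\subsection{Finite groups of diffeomorphisms}
We need four general bounds. They are due to Mann and Su, to Csik\'os, Pyber and Szab\'o, to Csik\'os, Mundet i Riera, Pyber and Szab\'o, and to Smith and Floyd, respectively.
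\begin{theorem}\label{thm:bounds}
There is an integer $c\geq 1$, depending only on $X$, such that the following holds for all primes $p$.
\begin{enumerate}[label=(\roman*)]
\item\label{b:rank} \cite{MS63} Every finite abelian $p$-subgroup of $\Diff(X)$ is generated by $c$ elements.
\item\label{b:nilp} \cite{CPS22} Every finite subgroup of $\Diff(X)$ has a nilpotent subgroup of index at most $c$.
\item\label{b:stab} \cite{CMPS21} Every finite $p$-subgroup of $\Diff(X)$ has a subgroup of index at most $c$ whose action on $X$ has at most $c$ different stabilizers.
\item\label{b:smith} \cite[Ch.~III]{Bre72} Every finite $p$-subgroup $H\subset\Diff(X)$ satisfies
\[
\dim H^*(X^H,\F_p)\leq\dim H^*(X,\F_p)\leq c.
\]
\end{enumerate}
\end{theorem}
If $X$ has boundary, the first three statements follow from the closed case by passing to the double of $X$. The proof of \ref{b:nilp} uses the classification of finite simple groups.

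\subsection{Ultraproducts of cochain complexes}\label{sec:ultra}
Fix a sequence of primes $p=(p_i)_{i\in\mathbb{N}}$ which is either constant or tends to infinity, and fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. A statement holds \emph{for almost all} $i$ if it holds on a set belonging to $\omega$. When we omit the index $i$, we mean a sequence of objects, and statements about it are understood for almost all $i$.

A sequence in $\mathbb{N}\cup\{\infty\}$ is \emph{large} if it exceeds each fixed integer for almost all $i$. Otherwise it is equal to a constant for almost all $i$, and we call it \emph{bounded}. A sequence of finite $p_i$-groups is called large or bounded if the sequence of its orders is.

Let $R:=\prod_\omega\Z_{(p_i)}$ be the ultraproduct of the local rings $\Z_{(p_i)}$. The elements $(a_i)$ for which $p_i^{v_{p_i}(a_i)}$ is large form a prime ideal $\mathfrak p\subset R$ with $\mathfrak p\cap\Z=0$. Hence
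\[
k:=\mathrm{Frac}(R/\mathfrak p)
\]
is a field of characteristic zero. For a sequence $V$ of $\Z_{(p_i)}$-modules, put
\[
\Phi(V):=\Bigl(\prod\nolimits_\omega V_i\Bigr)\otimes_Rk.
\]
The functor $\Phi$ is additive, so it preserves split exact sequences and chain homotopies. If $q$ is a large power of $p$, then $q=0$ in $k$ and $\Phi(V)=\Phi(V/qV)$. If $V$ is free of constant finite rank $b$, then $\dim_k\Phi(V)=b$.
\begin{definition}
A \emph{tame complex} is a sequence $D$ of cochain complexes of finitely generated free $\Z_{(p_i)}$-modules, concentrated in degrees $0,\dots,n$, such that $\dim H^*(D_i\otimes\F_{p_i})$ is bounded. We write $\mathsf H^j(D):=H^j(\Phi(D))$. An action of a sequence of groups on $D$ is \emph{unipotent} if every sequence of group elements acts unipotently on $\mathsf H^*(D)$.
\end{definition}
\begin{lemma}\label{lem:unipotent}
Let $D$ be a tame complex. Then $\mathsf H^*(D)$ is finite-dimensional. Moreover, let $G$ be a sequence of finite $p_i$-groups acting on $D$.
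\begin{enumerate}[label=(\roman*)]
\item If $p_i\to\infty$, then the action of $G$ is unipotent.
\item If $p$ is constant and $q$ is a large power of $p$, then the subgroup of $G$ generated by the $q$-th powers acts trivially on $\mathsf H^*(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the elementary divisor theorem, $D$ is homotopy equivalent to a complex $M$ of free modules whose differential vanishes modulo $p$. The total rank of $M$ is $\dim H^*(D\otimes\F_p)$, which is a constant $b$. This proves the first assertion.

An element $\gamma\in G$ induces an endomorphism $\bar\gamma$ of $M$. It is well defined up to homotopy, and $\gamma\mapsto\bar\gamma$ is multiplicative up to homotopy. Modulo $p$ we obtain a representation of a $p$-group on $\F_p^b$, so $(\bar\gamma-1)^b\equiv 0\bmod p$. If $p_i\to\infty$, then $p=0$ in $k$, and (i) follows. If $p$ is constant, then $\bar\gamma^{p^b}\equiv 1\bmod p$, and hence $\bar\gamma^{q}\equiv 1\bmod qp^{-b}$. The same congruence holds for any product of such $q$-th powers. As $qp^{-b}$ is large, (ii) follows.
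\end{proof}

\subsection{Equivariant cohomology with polynomial coefficients}
For a cyclic group of order $\ell$ with generator $\sigma$, the \emph{periodic resolution} is the usual free resolution of $\Z$ whose differentials are alternately $\sigma-1$ and $1+\sigma+\dots+\sigma^{\ell-1}$.
\begin{construction}\label{constr}
Let $A=C_1\times\dots\times C_r$ be a product of large cyclic $p$-groups with chosen generators $\sigma_1,\dots,\sigma_r$. We only need $r\leq 2$. Let $W$ be the tensor product of the periodic resolutions of the factors. Choose a large power $q$ of $p$ which divides the order of each factor. For a constant $d$, let $L_d$ be the module of polynomials over $\Z/q$ of degree less than $d$ in each of the variables $t_1,\dots,t_r$. It is an $A$-module, where $\sigma_\nu$ acts by $t_\nu\mapsto t_\nu+1$ and fixes the other variables. For a tame complex $D$ with an $A$-action, define
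\[
\CC_A(D):=\varinjlim_d\,\Phi\bigl(\mathrm{Tot}\,\Hom_A(W,D\otimes L_d)\bigr),\qquad\HH^j_A(D):=H^j(\CC_A(D)).
\]
This does not depend on $q$. For $r=0$ we recover $\mathsf H^j(D)$.
\end{construction}
A short exact sequence of tame complexes with $A$-action splits in each degree as a sequence of $\Z_{(p)}$-modules. Since $W$ is free over $A$, it induces a short exact sequence of the complexes $\CC_A$, and thus a long exact sequence for $\HH_A^*$. The next three lemmas show that $\HH_A^*$ resembles the equivariant cohomology for an $r$-dimensional torus.
\begin{lemma}[Gysin sequence]\label{lem:gysin}
Let $A=A'\times C_r$ act unipotently on a tame complex $D$, where $A'=C_1\times\dots\times C_{r-1}$. Then each $\HH_A^j(D)$ is finite-dimensional, and there is a long exact sequence
\[
\cdots\longrightarrow\HH_A^{j-2}(D)\stackrel{u}{\longrightarrow}\HH^j_A(D)\longrightarrow\HH^j_{A'}(D)\longrightarrow\HH_A^{j-1}(D)\stackrel{u}{\longrightarrow}\cdots.
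\]
Furthermore, an automorphism of $D$ that commutes with $A$ and is unipotent on $\mathsf H^*(D)$ is unipotent on each $\HH_A^j(D)$.
\end{lemma}
\begin{proof}
We use induction on $r$. The assertions on finiteness and unipotence hold for $r=0$. Write $t=t_r$, and let $\tau$ be the automorphism $t\mapsto t+1$ of $k[t]$. By construction, $\CC_A(D)$ is the total complex of
\begin{equation}\label{eq:double}
\CC_{A'}(D)\otimes k[t]\stackrel{S}{\longrightarrow}\CC_{A'}(D)\otimes k[t]\stackrel{N}{\longrightarrow}\CC_{A'}(D)\otimes k[t]\stackrel{S}{\longrightarrow}\cdots,
\end{equation}
where $S=\sigma_r\otimes\tau-1$ and $N$ is induced by the norm element of $C_r$. Let $u$ be the shift by two columns. It is an injective chain map of degree two, and its cokernel is the total complex of the first two columns.

By induction, $V:=\HH^j_{A'}(D)$ is finite-dimensional and $\sigma_r$ acts unipotently on it. As $k$ has characteristic zero, $\tau-1$ is surjective on $k[t]$ with kernel $k$. Choose a filtration of $V$ on whose graded pieces $\sigma_r$ acts trivially. The snake lemma then shows that $S$ is surjective on $V\otimes k[t]$, and that evaluation at $t=0$ maps its kernel isomorphically onto $V$. Hence the cokernel of $u$ has cohomology $\HH^*_{A'}(D)$, which yields the long exact sequence. This sequence is compatible with all automorphisms of $D$ that commute with $A$. Since $\HH_A^j(D)=0$ for $j<0$, the remaining assertions follow from it by induction on $j$.
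\end{proof}
\begin{lemma}\label{lem:trivial}
If a large cyclic $p$-group $C$ acts trivially on a tame complex $D$, then $\HH^j_C(D)\cong\bigoplus_{a\geq 0}\mathsf H^{j-2a}(D)$.
\end{lemma}
\begin{proof}
In \eqref{eq:double}, the map $S=1\otimes(\tau-1)$ is surjective with kernel $\Phi(D)$. Since $NS=0$, we get $N=0$. The assertion follows.
\end{proof}
\begin{lemma}\label{lem:free}
Let $A$ and $D$ be as in Construction \ref{constr}. Suppose that there is a constant $e\geq 1$ such that each $D^j$ is a direct sum of permutation modules $\Z_{(p)}[A/B]$ with $|B|$ dividing $e$. Then $\HH_A^j(D)=0$ for $j>n$.
\end{lemma}
\begin{proof}
On $\Z_{(p)}[A/B]$, let $\pi$ be $e/|B|$ times the projection onto the basis vector given by the trivial coset. Then $\sum_{a\in A}a\pi a^{-1}=e$. Taking direct sums and tensoring with the identity of $L_d$, we obtain an additive endomorphism of $M:=D^j\otimes L_d$ with the same property. Therefore, multiplication by $e$ on $M$ factors $A$-equivariantly through the coinduced module $\Hom_\Z(\Z[A],M)$. Consequently, multiplication by $e$ on $\Hom_A(W,M)$ factors through $\Hom_\Z(W,M)$, and the latter complex is homotopy equivalent to $M$, placed in degree zero.

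Now $e$ is invertible in $k$. Hence $\Phi(\Hom_A(W,M))$ has no cohomology in positive degrees. As $D$ is concentrated in degrees $0,\dots,n$, the lemma follows.
\end{proof}

\section{Groups with central stabilizers}\label{sec:groups}
The aim of this section is Proposition \ref{prop:groups}, which extracts a convenient sequence of groups from a failure of the Jordan property. We start with two lemmas.
\begin{lemma}\label{lem:pair}
Suppose that $\Diff(X)$ is not Jordan. Then there are a sequence of primes $p_i$, either constant or tending to infinity, and finite $p_i$-groups $G_i=\langle g_i,h_i\rangle\subset\Diff(X)$ such that $[g_i,h_i]$ is central in $G_i$ and its order $m_i$ tends to infinity.
\end{lemma}
\begin{proof}
Suppose that for some $J$ and all primes $p$, every finite $p$-subgroup of $\Diff(X)$ has an abelian subgroup of index at most $J$. Then those with $p>J$ are abelian. Hence every finite nilpotent subgroup has an abelian subgroup of index at most $J^J$, and $\Diff(X)$ is Jordan by Theorem \ref{thm:bounds}\ref{b:nilp}. This is a contradiction. So there are finite $p_i$-groups $P_i\subset\Diff(X)$ with no abelian subgroup of index at most $i$. After passing to a subsequence, we are in one of the following cases.

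\smallskip\noindent\textbf{Case 1.} Suppose that $p_i\to\infty$. Choose a non-central element $h_i$ in the second term of the upper central series of $P_i$, and an element $g_i$ that does not commute with $h_i$. Then $[g_i,h_i]$ is central of order at least $p_i$.

\smallskip\noindent\textbf{Case 2.} Suppose that $p_i=p$ is constant. Let $A_i\subset P_i$ be a maximal abelian normal subgroup. It is its own centralizer, so $P_i/A_i$ embeds into the group of units of the ring $E_i:=\mathrm{End}(A_i)$. By Theorem \ref{thm:bounds}\ref{b:rank}, the additive group of $E_i$ is generated by $c^2$ elements. Thus the elements of $P_i/A_i$ that lie in $1+p^2E_i$ form a subgroup of index at most $p^{2c^2}$, and the order of this subgroup tends to infinity. On the other hand, at most $p^{ec^2}$ elements of $E_i$ are killed by $p^e$. Hence some $\gamma_i\in P_i$ acts on $A_i$ as $1+\theta_i$, where $\theta_i=p^2\phi_i$ has additive order $p^{e_i}$ and $e_i\to\infty$.

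Put $s_i:=\lceil e_i/2\rceil$ and $g_i:=\gamma_i^{p^{s_i}}$. By the binomial theorem, $g_i$ acts on $A_i$ as $1+\nu_i$, where $\nu_i=p^{s_i}\theta_i\varepsilon_i$ for a unit $\varepsilon_i\in 1+p\Z[\phi_i]$. Thus $\nu_i^2=0$, and $\nu_i$ has additive order $m_i:=p^{e_i-s_i}$. Choose $h_i\in A_i$ such that $\nu_i(h_i)=[g_i,h_i]$ has order $m_i$. This commutator commutes with $h_i$ because $A_i$ is abelian, and with $g_i$ because $\nu_i^2=0$.
\end{proof}
The next proof uses the representations of the stabilizers on tangent spaces. Arguments of this kind are also central to \cite{Mun19}.
\begin{lemma}\label{lem:central}
In Lemma \ref{lem:pair}, one can arrange that $G_i$ has at most $c$ stabilizers on $X$ and that all of them are central in $G_i$.
\end{lemma}
\begin{proof}
The commutator map of $G_i$ is bilinear. Hence, for any fixed integer $E\geq 1$, the pairs $(g_i^E,h_i^E)$ again satisfy the conclusion of Lemma \ref{lem:pair}. We make three such replacements, and we drop the index $i$.

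First take $E=c!$. By Theorem \ref{thm:bounds}\ref{b:stab}, the new group $G$ has at most $c$ stabilizers. This property passes to subgroups.

Next, consider the triples $(H,F,\rho)$, where $H$ is a stabilizer of $G$, where $F$ is a connected component of $X^H$, and where $\rho$ is the isomorphism class of an irreducible constituent of the $H$-representation $T_xX\otimes\mathbb{C}$ for $x\in F$. Up to isomorphism, the representation $T_xX\otimes\mathbb{C}$ does not depend on $x\in F$. It is faithful because $X$ is connected. By Theorem \ref{thm:bounds}\ref{b:smith}, there are at most $c^2n$ such triples, and $G$ permutes them. Hence, for $E=(c^2n)!$, the elements $g^E$ and $h^E$ fix every triple.

Let $\gamma$ be one of these two elements, let $(H,F,\rho)$ be a triple, and let $\eta\in H$. Then $[\gamma,\eta]$ lies in $H$ and is central, so $\rho([\gamma,\eta])$ is a scalar. Since $\gamma$ fixes $\rho$, we have $\det\rho(\gamma\eta\gamma^{-1})=\det\rho(\eta)$. Thus the order of this scalar divides $\dim\rho\leq n$. By faithfulness,
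\[
[\gamma^{n!},\eta]=[\gamma,\eta]^{n!}=1.
\]
Therefore, the group generated by $g^{E\cdot n!}$ and $h^{E\cdot n!}$ centralizes all stabilizers of $G$. In particular, its own stabilizers are central.
\end{proof}
Let $\Gamma\subset\Diff(X)$ be a finite group with a fixed equivariant triangulation of $X$. We call a subcomplex \emph{admissible} if it is a possibly empty union of fixed loci $X^H$ of stabilizers $H$ of $\Gamma$. Equivalently, together with a point $x$ it contains all points $y$ with $\Gamma_y\supset\Gamma_x$. The manifold $X$ is admissible. If $Y$ is admissible, then so is $Y^K$ for every subgroup $K\subset\Gamma$. We write $C^*(Y,Y')$ for the relative simplicial cochain complex with coefficients in $\Z_{(p)}$, and we return to the conventions of Section \ref{sec:ultra}.
\begin{proposition}\label{prop:groups}
Suppose that $\Diff(X)$ is not Jordan. Then there are a sequence of primes $p$ as in Section \ref{sec:ultra} and a sequence $\Gamma$ of finite $p$-subgroups of $\Diff(X)$, together with equivariant triangulations, such that the following holds.
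\begin{enumerate}[label=(\roman*)]
\item\label{g:stab} The group $\Gamma$ has at most $c$ stabilizers, and they are central. In particular, admissible subcomplexes are $\Gamma$-invariant.
\item\label{g:quot} Let $N\subset\Gamma$ be a subgroup of a stabilizer. Then $\Gamma/N$ contains a direct product of two large cyclic groups, and the center of $\Gamma/N$ contains a large cyclic group.
\item\label{g:tame} For admissible subcomplexes $Y'\subset Y$, the complex $C^*(Y,Y')$ is tame, and the action of $\Gamma$ on it is unipotent.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G=\langle g,h\rangle$ and $m$ be as in Lemmas \ref{lem:pair} and \ref{lem:central}, and choose a $G$-equivariant triangulation. If $p_i\to\infty$, put $\Gamma:=G$. If $p$ is constant, let $q$ be the smallest power of $p$ with $q^2\geq m$, and put $\Gamma:=\langle g^q,h^q\rangle$. In the second case, $\Gamma$ is abelian, and both $q$ and $m/q$ are large. Property \ref{g:stab} is inherited from $G$.

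The map $\gamma\mapsto([\gamma,h],[g,\gamma])$ is a homomorphism $G\to(\Z/m)^2$ that kills the center of $G$ and sends $g,h$ to a basis. Any $N$ as in \ref{g:quot} is central in $G$. If $p$ is constant, the abelian group $\Gamma/N$ therefore surjects onto $(\Z/(m/q))^2$, and so it contains a copy of this group. If $p_i\to\infty$, then $\Gamma/N$ is a non-cyclic $p$-group with $p$ odd. It thus contains $(\Z/p)^2$, and its center contains $\Z/p$. This proves \ref{g:quot}.

An admissible subcomplex is a union of at most $c$ fixed loci, and every intersection of these is again the fixed locus of a $p$-group. By Theorem \ref{thm:bounds}\ref{b:smith} and the Mayer--Vietoris sequence, its total Betti number over $\F_p$ is at most $2^cc$. Hence $C^*(Y,Y')$ is tame. The stabilizers of $\Gamma$ are central in $G$, so all of $G$ acts on this complex. Now \ref{g:tame} follows from Lemma \ref{lem:unipotent}.
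\end{proof}

\section{Passing to a fixed locus}\label{sec:fixed}
Throughout this section, $\Gamma$ is as in Proposition \ref{prop:groups}. For admissible $Y'\subset Y$, we abbreviate $\HH_A^*(C^*(Y,Y'))$ by $\HH_A^*(Y,Y')$, and similarly for $\mathsf H^*$. We omit $Y'$ if it is empty. Put
\[
P_Y(z):=\sum_j\dim_k\mathsf H^j(Y)\,z^j.
\]
For $Y=X$ this is the Poincar\'e polynomial of the introduction. Indeed, the integral cochain complexes of all triangulations of $X$ are homotopy equivalent to one fixed complex of finitely generated free abelian groups, so $\mathsf H^*(X)\cong H^*(X,k)$.
\begin{proposition}\label{prop:step}
Let $Y$ be a non-empty admissible subcomplex. Then there are an admissible subcomplex $F\subsetneq Y$ and polynomials $\kappa,Q\in\Z[z]$, where $\kappa$ has non-negative coefficients, such that
\[
P_Y-P_F=z(1+z)\,\kappa+(1-z)(1+z)^2\,Q.
\]
If $F$ is empty, then $\kappa$ has a non-zero term of even degree and a non-zero term of odd degree.
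\end{proposition}
We first choose $F$, and then show that the relevant Euler characteristic vanishes.
\begin{construction}\label{constr:F}
Let $N$ be the kernel of the action of $\Gamma$ on $Y$. By Proposition \ref{prop:groups}\ref{g:quot}, there is a large central cyclic subgroup $C_0\subset\Gamma/N$. The number of stabilizers of $\Gamma/N$ on $Y$ is bounded, and we number them for each $i$. Each of the resulting sequences of stabilizers meets $C_0$ in a subgroup that is either large or bounded. Let $C$ be the intersection of $C_0$ with all those subgroups that are large. The subgroups of $C_0$ are totally ordered, so $C$ is still large.

Put $F:=Y^C$. This is an admissible subcomplex, and $F\neq Y$ because $C$ acts faithfully on $Y$. By construction, the stabilizers of $C$ on $Y\setminus F$ are bounded.
\end{construction}
\begin{lemma}\label{lem:euler}
The space $\HH_C^*(Y,F)$ is finite-dimensional, and its Euler characteristic is zero.
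\end{lemma}
\begin{proof}
Let $H_1,\dots,H_s\subset\Gamma$ be the stabilizers of the points of $Y\setminus F$, numbered such that $|H_1|\geq\dots\geq|H_s|$. Put $Y_0:=F$ and $Y_\nu:=Y_{\nu-1}\cup X^{H_\nu}$. These subcomplexes are admissible, $Y_s=Y$, and every point of $Y_\nu\setminus Y_{\nu-1}$ has stabilizer exactly $H_\nu$. By the long exact sequence, it suffices to prove the assertion for each of the complexes $D:=C^*(Y_\nu,Y_{\nu-1})$.

The group $\Gamma/H_\nu$ acts freely on the simplices of $Y_\nu$ that do not lie in $Y_{\nu-1}$. By Proposition \ref{prop:groups}\ref{g:quot}, it contains a product $C'\times C''$ of two large cyclic groups. The image of $C$ in $\Gamma/H_\nu$ is central and has at most one subgroup of order $p$. It therefore meets one of the two factors trivially, say $C'$. We obtain a homomorphism
\[
A:=C\times C'\longrightarrow\Gamma/H_\nu
\]
whose kernel is the kernel of $C\to\Gamma/H_\nu$. This kernel is bounded by Construction \ref{constr:F}. Moreover, $A$ acts unipotently on $D$ by Proposition \ref{prop:groups}\ref{g:tame}. Thus Lemmas \ref{lem:gysin} and \ref{lem:free} show that $\HH^*_A(D)$ is finite-dimensional. The Gysin sequence
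\[
\cdots\longrightarrow\HH_A^{j-2}(D)\longrightarrow\HH^j_A(D)\longrightarrow\HH^j_{C}(D)\longrightarrow\HH_A^{j-1}(D)\longrightarrow\cdots
\]
now shows that $\HH_C^*(D)$ is finite-dimensional, with Euler characteristic
\[
\chi(\HH_A^*(D))-\chi(\HH_A^*(D))=0.\qedhere
\]
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $C$ and $F$ be as in Construction \ref{constr:F}. Denote by $h_Y$, $h_F$ and $h_{Y,F}$ the Poincar\'e series of $\HH_C^*(Y)$, $\HH_C^*(F)$ and $\HH_C^*(Y,F)$. Define
\[
\kappa(z):=\sum_j\kappa_jz^j,\qquad\kappa_j:=\dim\ker\bigl(u\colon\HH_C^j(Y)\longrightarrow\HH_C^{j+2}(Y)\bigr).
\]
By Lemma \ref{lem:gysin} with $r=1$, we have
\[
\dim\mathsf H^j(Y)=\dim\HH_C^j(Y)-\dim\HH_C^{j-2}(Y)+\kappa_{j-2}+\kappa_{j-1}
\]
and $\kappa_{j-1}\leq\dim\mathsf H^j(Y)$. Hence $\kappa$ is a polynomial, and
\begin{equation}\label{eq:PY}
P_Y=(1-z^2)\,h_Y+z(1+z)\,\kappa.
\end{equation}
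Lemma \ref{lem:trivial} gives
\begin{equation}\label{eq:PF}
P_F=(1-z^2)\,h_F.
\end{equation}
Let $\delta_j$ be the rank of the connecting map $\HH_C^j(F)\to\HH_C^{j+1}(Y,F)$, and put $\delta:=\sum\delta_jz^j$. The long exact sequence of the pair yields
\begin{equation}\label{eq:pair}
h_Y-h_F=h_{Y,F}-(1+z)\,\delta.
\end{equation}
By Lemma \ref{lem:euler}, the series $h_{Y,F}$ and $\delta$ are polynomials, and $h_{Y,F}(-1)=0$. So the right-hand side of \eqref{eq:pair} has the form $(1+z)Q$ with $Q\in\Z[z]$. Subtracting \eqref{eq:PF} from \eqref{eq:PY} gives the asserted identity.

Finally, suppose that $F$ is empty. Then $\HH_C^*(Y)$ is finite-dimensional with Euler characteristic zero. By the Gysin sequence, $\HH_C^0(Y)\cong\mathsf H^0(Y)$, and this space is non-zero because it contains the constant functions. Hence both the even and the odd part of $\HH_C^*(Y)$ are non-zero. The operator $u$ preserves these parts and is nilpotent, so it has a non-zero kernel on each of them.
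\end{proof}

\section{Main result}\label{sec:main}
\begin{theorem}\label{thm:precise}
Let $X$ be a compact connected smooth manifold, possibly with boundary, such that $\Diff(X)$ is not Jordan. Then there are polynomials $K,Q\in\Z[z]$ with
\[
P_X(z)=z(1+z)\,K(z)+(1-z)(1+z)^2\,Q(z),
\]
such that $K$ has non-negative coefficients and has non-zero terms both of even and of odd degree.
\end{theorem}
\begin{proof}
Choose $\Gamma$ as in Proposition \ref{prop:groups}. Starting with $X$ and applying Proposition \ref{prop:step} repeatedly, we obtain admissible subcomplexes
\[
X=X_0\supsetneq X_1\supsetneq X_2\supsetneq\cdots.
\]
An admissible subcomplex is determined by the set of stabilizers of its points, and there are at most $c$ stabilizers. Hence $X_s$ is empty for some $s\leq c$. Now add the identities of Proposition \ref{prop:step} for the pairs $(X_{\nu-1},X_\nu)$ with $1\leq\nu\leq s$. Each pair contributes a polynomial with non-negative coefficients to $K$, and the last one contributes terms of both parities.
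\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be as in Theorem \ref{thm:precise}, and let $a\geq 1$ and $b\geq 1$ be the sums of its coefficients in even and in odd degrees. Then
\[
P_X(-1)=0,\qquad P_X(1)=2(a+b),\qquad P'_X(-1)=b-a.
\]
Thus $\chi(X)=0$ and $|P'_X(-1)|=|a-b|\leq a+b-2=\frac12P_X(1)-2$, which is \eqref{eq:main}.
\end{proof}

\end{document}
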